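\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\hR}{{}^\ast\RR}
\newcommand{\Zt}{\ZZ_{(2)}}
\newcommand{\Nt}{N_{(2)}}
\newcommand{\Ht}{H_{(2)}}
\newcommand{\rH}{\mathrm H}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Ntop}{N_{\mathrm{top}}}
\newcommand{\ca}[1]{\mathcal{#1}}
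\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{\Large\textbf{On the integral Hodge conjecture for abelian\\ threefolds over real closed fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $A$ be an abelian threefold over an arbitrary real closed field $R$. We prove the real integral Hodge conjecture modulo torsion for $A$, unless $A$ has a semi-abelian reduction whose toric part is the circle group. In that case we give counterexamples over every non-archimedean $R$. We also prove the full conjecture for five of the ten possible reduction types, and disprove it for the other five whenever $A(R)$ has eight components. Over $\RR$, it follows that one fixed odd multiple of the minimal class is represented by a real curve on every principally polarized abelian threefold with at least four real components, and that this is false with fewer components.
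\end{abstract}

\section{Introduction}

Let $R$ be a real closed field, let $C=R(\sqrt{-1})$ and let $G=\mathrm{Gal}(C/R)$. For a smooth projective threefold $X$ over $R$, Benoist and Wittenberg \cite{BW1} study the cycle class map
\[
\CH_1(X)\to \rH^4_G(X(C),\ZZ(2))_0 .
\]
The target is the group of equivariant semi-algebraic cohomology classes that vanish at every point of $X(R)$. For $R=\RR$, the \emph{real integral Hodge conjecture} asks that all Hodge classes in this group be algebraic. They raise this for uniruled and Calabi--Yau threefolds \cite[Question 2.16]{BW1}. They also show that it can fail over non-archimedean fields, for rationally connected and for simply connected Calabi--Yau threefolds \cite[Examples 9.6 and 9.7]{BW2}.

For an abelian threefold $A$ over $R$, let $\Hdg^4(A(C),\ZZ(2))$ be the group of classes that have a non-zero algebraic multiple on $A_C$. Over $\RR$ these are the usual Hodge classes. Let $\Hdg^4_G(A(C),\ZZ(2))_0$ be its inverse image in $\rH^4_G(A(C),\ZZ(2))_0$. We say that $A$ satisfies the \emph{real integral Hodge conjecture}, resp.\ the \emph{real integral Hodge conjecture modulo torsion}, if
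\[
\CH_1(A)\to \Hdg^4_G(A(C),\ZZ(2))_0,\qquad\text{resp.}\qquad \CH_1(A)\to\Hdg^4(A(C),\ZZ(2))^G,
\]
is surjective. The complex analogue is a theorem of Grabowski \cite{Gra}. The main result of de Gaay Fortman \cite[Theorem 1.3]{dGF} is that the conjecture holds modulo torsion for $R=\RR$. His proof uses isogenies of uncontrolled degree, provided by the density of Hecke orbits. It therefore says nothing about non-archimedean fields, and gives no bound on the degrees of the curves.

\begin{question}\label{q}
Which abelian threefolds, over which real closed fields, satisfy the real integral Hodge conjecture, or satisfy it modulo torsion?
\end{question}

\noindent
Our answers depend on how $A$ degenerates. Each convex subring $\ca O\subset R$ is a valuation ring with real closed residue field, and $A$ extends to a semi-abelian scheme over $\ca O$. These rings form a chain, along which the toric rank of the reduction is monotone.

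\begin{definition}
If $A$ has good reduction for every $\ca O$, its \emph{type} is $(0,0)$. Otherwise, choose $\ca O$ such that the toric part of the reduction has minimal positive dimension. This torus is isogenous to $\mathbb G_m^s\times \mathbb U^t$, where $\mathbb U=\{x^2+y^2=1\}$, and the \emph{type} of $A$ is $(s,t)$.
\end{definition}

\noindent
Over an archimedean field the type is always $(0,0)$. Thus the following result contains \cite[Theorem 1.3]{dGF}.

\begin{theorem}\label{thm:A}
Over any real closed field, every abelian threefold of type different from $(0,1)$ satisfies the real integral Hodge conjecture modulo torsion.
\end{theorem}

\noindent
The excluded type is a true exception. For a principal polarization $\theta$, write $\gamma_\theta=\theta^2/2$.

\begin{theorem}\label{thm:B}
Let $(A,\theta)$ be a principally polarized abelian threefold of type $(0,1)$ over $R$. Let $1\to\mathbb U\to\ca G\to B\to0$ be a reduction of $A$ of toric rank one, over the residue field $\kappa$.
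\begin{enumerate}
\item If $\ca G(\kappa)\to B(\kappa)$ is surjective, then $A$ satisfies the real integral Hodge conjecture modulo torsion. This applies whenever $A(R)$ has at least four components.
\item If $\ca G(\kappa)\to B(\kappa)$ is not surjective and $B$ has geometric Picard rank one, then $\gamma_\theta$ is not algebraic. This occurs over every non-archimedean $R$, both with $A(R)$ connected and with two components.
\end{enumerate}
\end{theorem}

\noindent
Our method applies to torsion classes too. It determines exactly the types for which the full conjecture always holds.

\begin{theorem}\label{thm:C}
Let $A$ be an abelian threefold over a real closed field $R$.
\begin{enumerate}
\item If $A$ has type $(0,0)$, $(2,0)$, $(3,0)$, $(2,1)$ or $(0,3)$, then $A$ satisfies the real integral Hodge conjecture.
\item If the type is not $(0,1)$, the cokernel of $\CH_1(A)\to\Hdg^4_G(A(C),\ZZ(2))_0$ has order at most two.
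\item If the type is not listed in (1) and $A(R)$ has eight components, then $A$ does not satisfy the real integral Hodge conjecture.
\end{enumerate}
\end{theorem}

\begin{corollary}
For a real closed field $R$, the following are equivalent: $R$ is archimedean; all abelian threefolds over $R$ satisfy the real integral Hodge conjecture; all of them satisfy it modulo torsion.
\end{corollary}

\noindent
The case $R=\RR$ is \cite[Question 1.1]{dGF}. The non-archimedean results translate into uniform statements over $\RR$, such as the following.

\begin{corollary}\label{cor:uniform}
Let $k\in\{1,2,4,8\}$. The following holds if and only if $k\geq4$: there is an odd integer $m$ such that every principally polarized abelian threefold $(A,\theta)$ over $\RR$ with $|\pi_0(A(\RR))|=k$ contains an effective one-cycle of class $m\gamma_\theta$.
\end{corollary}

\noindent
Some cases of Question \ref{q} remain open. In type $(0,1)$ we have no general criterion if $B$ has higher Picard rank or if $A$ is not principally polarized. In Theorem \ref{thm:C}(2) we do not always determine the order if $A(R)$ has fewer than eight components.

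A principally polarized threefold may be a quadratic twist of a Jacobian rather than a Jacobian \cite{BR}. Over a non-archimedean field one cannot in general remove the twist by an odd isogeny. We use curves of large genus instead, in three steps:
\begin{enumerate}
\item Make $A$ totally degenerate, and turn a topological representative of the class into a real tropical curve (Sections \ref{sec:lattices} and \ref{sec:networks}).
\item Attach conjugate pairs of curves at nodes until the result is rigid, and smooth it (Section \ref{sec:curves}).
\item Find suitable topological representatives (Sections \ref{sec:modtors} and \ref{sec:tors}).
\end{enumerate}
The negative results are proved by specialization in Section \ref{sec:neg}.

Several ideas have precedents. Realization of tropical curves in abelian varieties is studied by Nishinou \cite{Nis} for surfaces, and in relation to rigidity by Hicks \cite{Hic} for threefolds. Nodes serve to produce rigid curves on Calabi--Yau threefolds in the work of Clemens \cite{Cle}. Our approximation of periods by rational ones follows the density arguments of Colombo--Pirola \cite{CP} and Voisin \cite{Voi}. Section \ref{sec:neg} is in the spirit of \cite[\S9]{BW2} and \cite{BO}.

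\section{The real integral Hodge conjecture over real closed fields}\label{sec:general}

\subsection{Generalities}\label{sub:gen}
By Hardt's triviality theorem, the effective cycles of given degree and given class form a semi-algebraic subset of a Chow variety. By Tarski's principle, the images of the cycle class maps are therefore unchanged by an extension of real closed fields. The type is unchanged as well, and it is an isogeny invariant.

In the same way, statements about varieties and cycles of bounded degree pass from $\RR$ to $R$. For example, every class in $\NS(A_C)^G$ comes from a line bundle on $A$ \cite[\S5.2]{dGF}, and we may describe the topology of $A$ as over $\RR$. Let $H=\rH_1(A(C),\ZZ)$, let $\sigma$ generate $G$, and let $H^\pm=\ker(\sigma\mp1)$. Then $H\cong(\ZZ\oplus\ZZ(1))^r\oplus\ZZ[G]^{3-r}$ for some $r$. The map $a\mapsto a/2$ identifies $H^-/(1-\sigma)H\cong(\ZZ/2)^r$ with $\pi_0=\pi_0(A(R))$, and
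\[
\rH_1(A(R),\ZZ/2)=\FF_2[\pi_0]\otimes H^+ .
\]
A one-cycle has a \emph{class} in $\bigwedge^2H$ and a \emph{real class} in $\rH_1(A(R),\ZZ/2)$, its Borel--Haefliger class. Both depend only on its equivariant class \cite[Theorem 1.18]{BW1}.

\subsection{Torsion classes and minimal classes}
Let $T(A)$ be the kernel of $\Hdg^4_G(A(C),\ZZ(2))_0\to\Hdg^4(A(C),\ZZ(2))^G$.

\begin{lemma}\label{lem:dim}
The group $T(A)$ is an $\FF_2$-vector space of dimension $0,2,5,12$ for $r=0,1,2,3$.
\end{lemma}
\begin{proof}
By \cite[\S2.2 and Lemma 2.2]{dGF}, it is killed by $2$ and has dimension
$\sum_{p=1}^4\dim\rH^p(G,\bigwedge^{4-p}H^\vee)-2^r$. For $r=0,1,2,3$ the four terms of the sum are $(0,0,0,1)$, $(2,0,1,1)$, $(4,2,2,1)$ and $(10,6,3,1)$.
\end{proof}

\begin{lemma}[de Gaay Fortman]\label{lem:fourier}
An abelian threefold $A$ over $R$ satisfies the real integral Hodge conjecture modulo torsion in each of the following cases:
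\begin{enumerate}
\item $A$ has a principal polarization $\theta$ such that $\gamma_\theta$ is algebraic;
\item the minimal class is algebraic on every principally polarized threefold isogenous to $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
The proofs of \cite[Theorems 4.1 and 5.2]{dGF} apply over $R$; we recall them. The Fourier transform identifies $\NS(\wh A_C)^G$ with $\Hdg^4(A(C),\ZZ(2))^G$. In case (1) it is induced by an integral cycle, by \cite[Proposition 3.11]{BdGF}, which holds over any field. In case (2), note that $\NS(\wh A_C)^G$ is generated by polarizations. Each of these is the pull-back of a principal polarization along an isogeny over $R$, so its transform is, up to sign, the push-forward of a minimal class.
\end{proof}

\section{Degenerating period lattices}\label{sec:lattices}

\subsection{Hyperreal abelian threefolds}
Let $\hR$ be the ultrapower of $\RR$ for a non-principal ultrafilter on $\mathbb N$. Every countable real closed field embeds in $\hR$. By Section \ref{sub:gen}, it suffices to prove our positive results for $R=\hR$, which we assume until the end of Section \ref{sec:tors}.

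A polarized abelian threefold $(A,\theta)$ over $\hR$ is given by a sequence of real ones of fixed degree, and a cycle by a sequence of cycles of bounded degree. Analytic constructions are applied termwise. We write $x\lesssim y$ if $|x|\leq ny$ for some $n\in\mathbb N$. We write $x\asymp y$ if $x\lesssim y\lesssim x$, and $x\ll y$ if $x/y$ is infinitesimal. A number $x$ is \emph{finite} if $x\lesssim1$.

Write $\theta$ as the pull-back of a principal polarization, and choose a Siegel-reduced symplectic basis $e_1,e_2,e_3,\lambda_1,\lambda_2,\lambda_3$ for the latter. In this basis the lattice of $A$ takes finitely many values along the sequence. So does the matrix of $\sigma$, by Siegel's finiteness theorem. Hence we may regard $(H,\sigma,\theta)$ as an ordinary lattice, with a hyperreal complex structure.

Let $N=H\cap\sum\QQ e_i$. Identify $\mathrm{Lie}(A_C)$ with $N\otimes{}^\ast\CC$ and let $\Psi\colon H\to N\otimes{}^\ast\CC$ be the period map. It is the identity on $N$, and $\Psi(\lambda_j)=\sum_k(X_{jk}+\mathrm iY_{jk})e_k$. As the basis is reduced, $X$ is finite and
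\begin{equation}\label{eq:jacobi}
Y=\sum_i d_i\, w_i\otimes w_i,\qquad 1\lesssim d_1\lesssim d_2\lesssim d_3,
\end{equation}
where $w_i-e_i$ is a combination of the $e_j$, $j>i$, with finite coefficients. The Hodge norm satisfies $|e_i|\asymp d_i^{-1/2}$ and $|\lambda_i|\asymp d_i^{1/2}$, and a linear combination of the basis vectors has the order of magnitude of its largest term. Orders of magnitude thus define a $\sigma$-stable self-dual filtration of $H$, the \emph{scale filtration}.

If $d_3$ is infinite, let $\Ntop$ be the first step of this filtration, spanned over $\QQ$ by the $e_i$ with $d_i\asymp d_3$. Otherwise let $\Ntop=0$. We call $A$ \emph{totally degenerate} if $d_1$ is infinite.

\begin{lemma}\label{lem:type}
The type of $A$ is $(\operatorname{rank}\Ntop^-,\operatorname{rank}\Ntop^+)$. In the situation of Theorem \ref{thm:B}, write $\Ntop=\ZZ e$. Then $\ca G(\kappa)\to B(\kappa)$ is surjective if and only if $e\notin(1+\sigma)e^\perp$.
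\end{lemma}
\begin{proof}
We may assume that $\theta$ is principal. Take a smooth toroidal compactification of the moduli space with level $6$ structure, with its semi-abelian scheme \cite[IV.6.7]{FC}. The moduli point of $A$ is infinitely close to a complex point. Let $z_j$ be algebraic local equations of the boundary divisors through this point, and let $Q_j$ be their positive semi-definite monodromy forms. In a marking adapted to this point, the imaginary part of the period matrix is $-\frac1{2\pi}\sum\log|z_j|\,Q_j$ plus a finite matrix.

The reduction at a convex ring $\ca O$ lies on exactly those divisors for which $|z_j|^{-1}\notin\ca O$. The lattice of its toric part is the smallest saturated sublattice carrying the corresponding $Q_j$. If this set of indices is not empty, it contains all $j$ with $-\log|z_j|\asymp d_3$. It consists of exactly these for $\ca O=\{x:\log(1+|x|)\ll d_3\}$. So the minimal non-zero toric part has lattice $\Ntop$, and the action of $G$ on its $3$-torsion gives the type.

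The map $\ca G(\kappa)\to B(\kappa)$ is open, so it is surjective if and only if $\rH^1(G,\rH_1(\ca G))\to\rH^1(G,\rH_1(B))$ is. This means that the generator of $\rH^2(G,\rH_1(\mathbb U))$ survives in $\rH^2(G,\rH_1(\ca G))$, that is, $\mathbb U[2]\not\subset(1+\sigma)\ca G[2]$. Since $\ca G[2]=e^\perp/2e^\perp$, this is the stated condition.
\end{proof}

\subsection{Reduction to the totally degenerate case}
We shall prove properties of two kinds:
\begin{itemize}
\item an odd multiple of $\gamma_\theta$ is the class of an effective cycle (for $\theta$ principal);
\item the real classes of the cycles of class zero span a space of at least a given dimension.
\end{itemize}

\begin{lemma}\label{lem:stretch}
Consider the totally degenerate threefolds obtained from $A$ by changing the complex structure, and which have the same sublattice $\Ntop$ as $A$ (or have type $(3,0)$, if $\Ntop=0$). If they all have one of these properties, then so does $A$.
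\end{lemma}
\begin{proof}
Let $N_0$ be the $\QQ$-span of the $e_i$ with $d_i$ infinite, and let $H_0$ be a $\sigma$-stable complement to $N_0$ in $N_0^\perp$. Let $g_k$ act by $k$ on $H_0^+$, by $k^{-1}$ on $H_0^-$ and trivially on $H_0^\perp$. It preserves $\theta$ and commutes with $\sigma$. Let $A_k$ be obtained by pulling back the complex structure along $g_k$. We let $k$ run over the positive hyperintegers congruent to $1$ modulo a fixed high power of $2$. For finite $k$, an odd multiple of $g_k$ is an isogeny $A_k\to A$ of odd degree, and the property passes from $A_k$ to $A$.

Choose an infinite $k_1$ with $k_1^4\leq d_i$ for all infinite $d_i$, and let $k\leq k_1$ be infinite. The vectors of $N_0\oplus H_0^-$ are infinitesimal for $A_k$, so $A_k$ is totally degenerate. The projectors onto $H_0^\pm$ respect the scale filtration and so have finite norm. Hence $g_k$ changes norms by a factor $\lesssim k$, and it fixes $N_0$. Thus $\Ntop$ is unchanged if $N_0\neq0$, and becomes $H^-$ if $N_0=0$.

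By hypothesis, cycles of finite degree witness the property on each such $A_k$. So the internal set of those $k$ for which it is witnessed in degree at most $k$ contains all infinite $k\leq k_1$. Its least element is then finite.
\end{proof}

\subsection{A normal form}
\begin{lemma}\label{lem:normal}
Every full $\sigma$-stable flag of saturated sublattices of $H$ has an adapted basis $h_1,\dots,h_6$ such that $H$ is a direct sum of $\sigma$-stable lines $\ZZ h_i$ and of \emph{blocks} $\ZZ h_i\oplus\ZZ h_j\cong\ZZ[G]$, where $i<j$ and $\sigma h_j=\pm h_j+h_i$. The set of pairs $\{i,j\}$ that occur depends only on the flag.
\end{lemma}
\begin{proof}
Suppose that $h_1,\dots,h_{j-1}$ have been chosen, and write $\sigma h_j=\epsilon h_j+y$. Then $\sigma y=-\epsilon y$. Blocks are cohomologically trivial, so after adding earlier vectors to $h_j$, the vector $y$ is a sum of generators of distinct lines of sign $-\epsilon$. If $y\neq0$, replace the last of these generators by $y$. The pairs are determined by the ranks of $\sigma-1$ modulo $2$ on the subquotients of the flag.
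\end{proof}

\section{Tropical networks}\label{sec:networks}

In this section and the next, $A$ is totally degenerate, so that $N$ is $\sigma$-stable. Put $\tau=-\sigma$ on $N$ and $\rho=\operatorname{Im}\Psi\colon H_\QQ\to N\otimes\hR$. Then $\ker\rho=N_\QQ$ and $\rho\sigma=\tau\rho$. A subscript $(2)$ denotes localization at $2$. Let $\gamma\in\bigwedge^2H_\QQ$ be the inverse of the form $\theta$; it is $\gamma_\theta$ if $\theta$ is principal.

\subsection{Roots and positions}
Given a basis $e_1,e_2,e_3$ of $N_\QQ$, put $e_0=0$ and call the twelve vectors $e_i-e_j$ \emph{roots}. The \emph{level} of a non-zero vector is the index of its first non-zero coordinate.

\begin{lemma}
After a triangular change of basis, $e_1,e_2,e_3$ is a $\Zt$-basis of $\Nt$ and $Y=\sum_{\pm\alpha}p_\alpha\,\alpha\otimes\alpha$, where $p_\alpha>0$ and $p_\alpha\asymp d_i$ for each root $\alpha$ of level $i$.
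\end{lemma}
\begin{proof}
First choose a basis of $N$ defining the same flag. The tensor $\sum_{\pm\alpha}d_{\mathrm{level}(\alpha)}\,\alpha\otimes\alpha$ has a decomposition (\ref{eq:jacobi}) with the same orders of magnitude as $Y$. So it is carried to $Y$ by a triangular matrix $g$ such that $g$ and $g^{-1}$ are finite. Change the basis by an invertible triangular matrix over $\Zt$ that is within $\varepsilon$ of $g$. Then $p_\alpha=d_i(1+O(\varepsilon))$ for $\alpha$ of level $i$.
\end{proof}

\noindent
We fix such a basis. We are free to divide it by an odd integer. For $i=1,2$, let $\Gamma_i\subset\hR$ be the $\QQ$-span of the $p_\alpha\lesssim d_i$. Let $\Gamma_3$ be generated by $\Gamma_2$ and the third coordinates of the elements of $\rho(\Ht)$. Define
\[
P=\bigoplus_j\Gamma_je_j,\qquad P_v=\bigoplus_j\Gamma_{\min(i,j)}e_j\quad\text{for $v$ of level $i$}.
\]
These $\Zt$-modules are $\tau$-stable and $P_{\tau v}=P_v$, because $\sigma$ preserves the scale filtration. Moreover,
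\begin{equation}\label{eq:P}
P=P_{e_2}+\rho(\Ht),\qquad \rho(e_3^\perp\otimes\QQ)\subset P_{e_2},\qquad \rho(h)\in P_v\ \text{ if $h\in H$ and $|h||v|\lesssim1$}.
\end{equation}
The group $P_v$ is a $\QQ$-vector space, except when $d_2\ll d_3$ and $v\in\QQ e_3$. In that case $P_v=P$, and the type of $A$ is $(1,0)$ or $(0,1)$.

\subsection{Networks}
Let $H'=n^{-1}H$ and $N'=n^{-1}N$. Here $n$ is an odd integer, which we replace by odd multiples finitely many times without comment.

Consider a closed oriented surface $S$, possibly disconnected, and a continuous map $F\colon S\to H_\RR/H'$. Suppose that disjoint circles cut $S$ into planar \emph{pieces}, and that $f=F_\ast$ maps the first homology of each piece into $N'$. The circles are the \emph{edges} of the dual graph. The \emph{slope} $v_e\in N'$ of an oriented edge $e$ is the image under $f$ of its circle, oriented as boundary of the terminal piece. The outgoing slopes at a piece add up to zero.

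A \emph{placement} assigns a point of $P$ to each piece of the covering of $S$ induced by $H_\RR/N'$, so that the deck transformation $h\in H'$ acts as translation by $\rho(h)$. Each piece of $S$ then has a \emph{position} in $P/\rho(H')$, and each oriented edge has a \emph{displacement} $\delta_e\in P$.

\begin{definition}
These data form a \emph{network} if $v_e\neq0$ and $\delta_e\in P_{v_e}$ for all $e$, and each piece is one of the following:
\begin{itemize}
\item an annulus;
\item a \emph{tripod}, which has three slopes, spanning a plane;
\item a \emph{tetrapod}, which has four slopes $v,v',w,\tau w$, not all on a line, with $v,v'$ fixed by $\tau$.
\end{itemize}
An edge is \emph{straight} if $\delta_e=\ell_ev_e$ with $\ell_e$ positive and infinite. A network is straight if all its edges are. It is \emph{real} if $S$ has an orientation-reversing involution $\sigma$ preserving the circles, such that $F$ and the placement are equivariant ($\sigma$ acts on $P$ by $\tau$). On a tetrapod, $\sigma$ is required to preserve the first two circles and to exchange the other two.
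\end{definition}

\noindent
The \emph{class} of a network is $F_\ast[S]\in\bigwedge^2\Ht$. The \emph{real class} of a real network is $(nF)_\ast[S^\sigma]\in\rH_1(A(R),\ZZ/2)$. Modulo $\bigwedge^2N_\QQ$, the class lies in $(H_\QQ/N_\QQ)\otimes N_\QQ$, and $\rho\otimes1$ maps it to $\pm\sum_e\delta_e\otimes v_e$. It maps $\gamma$ to the symmetric tensor $\pm Y$. We call $\delta_e\wedge v_e$ the \emph{torque} of $e$. Thus the total torque is zero if the class lies in $\QQ\gamma$.

Conversely, any graph with balanced slopes and compatible positions and displacements comes from such a map $F$. Indeed, lift each piece to $H_\RR/N'$ with the prescribed boundary classes, and join boundary loops by homotopies.

The basic example is the complete graph on the faces of the tetrahedron $e_0e_1e_2e_3$. The slopes at a vertex are the three roots running around the corresponding oriented face, and the edge of slope $\alpha$ has displacement $cp_\alpha\alpha$. The displacements of the cycles of this graph are the vectors $cY(x)$, for $x$ dual to $\sum\ZZ e_i$. Fix an integer $c_0>0$ such that these lie in $\rho(H)$ for $c=c_0$, and such that $c_0\gamma\in\bigwedge^2H$. For each positive $c\in c_0\Zt$ we get a straight network $K_c$ of class $\pm c\gamma$ modulo $\bigwedge^2\Nt$. Adding elements of $\Nt$ to the values of $f$ on cycles of the graph changes this class by an arbitrary element of $\bigwedge^2\Nt$. Unless stated otherwise, we take the class to be $\pm c\gamma$. We write $K=K_{c_0}$.

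\begin{theorem}\label{thm:real}
Let $S$ be a real network with $S^\sigma\neq\emptyset$ and with class $\beta\in\QQ\gamma$. There exist an odd integer $n$ and $c\in c_0\Zt$ such that $A$ contains an effective one-cycle of class $n^2(\beta+2c\gamma)$ whose real class is that of $S$.
\end{theorem}

\noindent
The proof occupies the rest of this section and the next.

\subsection{Straightening}
\begin{lemma}\label{lem:complete}
Let $E$ be a set of edges of a network, of total torque zero. One can cut along the circles in $E$ and glue in a surface, keeping the old positions, so that all new pieces are annuli or tripods, all new edges are straight, and the class changes by an element of $c_0\Zt\gamma$. Moreover, each component of the new surface contains a tripod, and one of them is a copy of $K$.
\end{lemma}
\begin{proof}
We may assume that all slopes lie in $L=\sum\ZZ e_i$.

\emph{Step 1: Splitting into roots.} Any $v\in L\setminus\{0\}$ is the end of a path from $0$ whose steps are roots, which never returns to $0$, and in which no step after the first is parallel to the point it starts from. Indeed, a step violating the last condition can be replaced by the other two sides of a triangle of roots. So at each end of each edge in $E$ we can attach a tree of tripods whose free ends have roots as slopes. We give all edges of these trees the length $\ell=p_{e_1}$.

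\emph{Step 2: Joining the free ends.} Let $I\subset\ZZ[P]$ be the augmentation ideal, and write $\br x=[x]-[0]$. An edge of slope $v$ from $x$ to $x+\delta$ defines the element $[x]\br\delta\otimes v$ of $I\otimes L$. Let $\ca Q$ be the quotient of $I\otimes L$ by the \emph{arrows} $[x]\br{a\alpha}\otimes\alpha$, where $\alpha$ is a root and $a\alpha\in P$. Let $\overline{\ca Q}$ be the coinvariants of $\ca Q$ under $\rho(\Ht)$. We claim that a sum of edges with $\delta\in P_v$ and total torque zero vanishes in $\overline{\ca Q}$.

For distinct $i,j\in\{1,2,3\}$ and $a\in\Gamma_i\cap\Gamma_j$, put $D_{ij}(a)=\br{ae_j}\otimes e_i\in\ca Q$. This element is fixed by translation by $\Gamma_ie_i$. The arrow from $ae_j$ to $ae_i$ gives $D_{ij}(a)=-D_{ji}(a)$. Hence $D_{ij}(a)$ is fixed by $\Gamma_je_j$ too, and is additive in $a$. For $a\in\Gamma_1$ and $b\in\Gamma_2$, put
\[
\psi(a,b)=\br{ae_1}D_{23}(b)=\br{be_3}D_{21}(a)=-\br{be_2}D_{31}(a).
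\]
This function is biadditive, so it factors through $\Gamma_1\otimes_\QQ\Gamma_2$. For $a,b\in\Gamma_1$ we have $\psi(a,b)=-\br{be_3}D_{12}(a)=\br{ae_2}D_{31}(b)=-\psi(b,a)$.

Let $(b_1,b_2,b_3)$ be the coordinates of an element of $\rho(H)$. Translation by it is trivial on $\overline{\ca Q}$. So the three expressions for $\psi$ show that $\psi(b_1,\cdot)$ and $\psi(\cdot,b_2)$ vanish in $\overline{\ca Q}$, and so does $\psi(\cdot,b_3)$ if $\Gamma_3=\Gamma_2$. By antisymmetry $\psi(\cdot,b_1)$ vanishes as well. These coordinates span $\Gamma_2$ over $\QQ$, so $\psi=0$ in $\overline{\ca Q}$. By (\ref{eq:P}), all the $D_{ij}(a)$ are then fixed by $P$ in $\overline{\ca Q}$. Consequently a sum of edges with $\delta\in P_v$ equals $\sum_{i<j}D_{ij}(a_{ij})$, where $\sum a_{ij}\,e_j\wedge e_i$ is its total torque. This proves the claim.

Apply the claim to the edges of $E$ minus the edges of the trees. We find arrows which, together with the trees, have the same boundary in $\ZZ[P/\rho(H')]\otimes L$ as $E$, and the same sum $\sum\delta\otimes v$. At each point, the outgoing slopes of the free ends and arrows are roots adding up to zero. Viewed as oriented edges of the tetrahedron, they decompose into cycles of length $2$, $3$ or $4$. Cut each $4$-cycle into two triangles by a diagonal, with displacement zero. We obtain annuli and tripods, joined by edges of slope a root $\alpha$ and displacement $\ell\alpha$, where $\ell\lesssim p_\alpha$ may have any sign.

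\emph{Step 3: Making lengths positive.} For each such edge take an even number $k>0$ of copies of $K$. Cut the given edge and the edge of slope $\alpha$ in each copy, and reconnect them in a chain. The copies can be placed so that the $k+1$ new edges all have length $(\ell+kc_0p_\alpha)/(k+1)$, because $P$ is a $\Zt$-module. This length is positive and infinite for large $k$.

The class has now changed by an element of $c_0\Zt\gamma+\bigwedge^2\Nt$. One more disjoint copy of $K$, with a suitable map $F$, cancels the second term.
\end{proof}

\begin{proposition}\label{prop:straight}
For every real network of class $\beta\in\QQ\gamma$ there is a straight real network with the same real locus and real class, whose class lies in $\beta+2c_0\Zt\gamma$, and which contains a copy of $K$.
\end{proposition}
\begin{proof}
Write $p=p_{e_1}$. We first treat the edges preserved by $\sigma$. Let $v$ and $\delta$ be the slope and displacement of such an edge.

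\emph{Step 1: Edges reversed by $\sigma$.} Here $\tau v=-v$ and $\tau\delta=-\delta$. Replace the circle by three parallel circles with displacements $\delta',\ell v,\delta'$, where $\delta'=(\delta-\ell v)/2$. If $P_v$ is divisible, take $\ell=p$. Otherwise $v\in\QQ e_3$, and we choose $\ell$ positive and infinite with $\ell v\equiv\delta\bmod 2P$. The middle edge is straight, and $\sigma$ exchanges the other two.

\emph{Step 2: Edges fixed by $\sigma$.} Here $\tau v=v$ and $\tau\delta=\delta$. We look for vectors $w_0=0,w_1,\dots,w_k=0$ in $\Nt$ and positive infinite numbers $\ell_j$ such that, with $v_j=v+w_j+\tau w_j$:
\begin{enumerate}
\item[(a)] $v_j\neq0$ and $\sum\ell_jv_j=\delta$, and $\ell_jv_j$ lies in $P_{v_j}$, and also in $P_{w_j}$ if $w_j\neq0$;
\item[(b)] $w_j-w_{j-1}$ is not a multiple of $v_j$, and $w_{j-1},w_j$ are independent unless one is zero.
\end{enumerate}
The $\tau$-fixed element $\delta-2pv\in P_v$ is a sum of terms $aw$, where $w\in\Nt$ is $\tau$-fixed, $a\in\Gamma_i$ is positive and infinite, and $v,w$ have level at least $i$. If $\Gamma_i$ is divisible, we may assume that $v+2w\neq0$, and we write
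\[
aw=\tfrac a2(v+2w)+\tfrac a2(-v).
\]
Otherwise $aw$ is a positive multiple of $v$ or $-v$. The slopes $v+2w$, $-v$, $v$ correspond to $w_j=w$, $-v$, $0$. With a term $pv$ at each end, this gives (a). Between any two consecutive terms insert four terms $w',w'',-v-w',-v-w''$ of length $p$, with $w',w''$ general. Their displacements add up to zero, and now (b) holds.

Replace the circle by parallel circles numbered $0,\dots,k$. For each $w_j\neq0$ attach a conjugate pair of handles bridging the $j$-th circle. Extend $F$ so that their belt circles have slopes $-w_j$ and $-\tau w_j$, and their longitudes have class zero. This changes neither the class nor the real locus, and the $j$-th circle now has slope $v_j$. Give it and its handles the displacement $\ell_jv_j$. Wherever two feet of handles lie in the same half of an annulus, cut them off by a circle of displacement zero. By (a) and (b) we get a real network, in which the annuli have become tetrapods and the fixed edges are straight.

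\emph{Step 3: The other edges.} Let $E$ contain one edge from each conjugate pair. Its total torque $\mu$ lies in the $\QQ$-vector space $\bigoplus_{i<j}\Gamma_i\,e_i\wedge e_j$, and $\mu+\tau\mu=0$ because $\beta\in\QQ\gamma$. Write $-\mu/2=\sum a_{ij}\,e_i\wedge e_j$. For each $i<j$ add a torus of class zero and its conjugate, where the torus has two edges $e,e'$ of slope $e_j$ and displacements $\pm a_{ij}e_i$. Put $e$ and $\sigma e'$ into $E$. The torque of $E$ becomes $\mu-\mu/2+\tau\mu/2=0$. Now apply Lemma \ref{lem:complete} to $E$, and the conjugate construction to $\sigma E$.
\end{proof}

\section{From networks to algebraic curves}\label{sec:curves}

\subsection{Spheres and nodes}\label{sub:spheres}
Let $S$ be a straight network. Replace each piece $u$ by a round sphere with \emph{equidistant} marked points $z_e$, one for each outgoing edge. This is possible because there are at most four of them. If $S$ is real, it can be done so that $\sigma$ acts by isometries. Put
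\[
\omega_u=\frac1{2\pi\mathrm i}\sum_ev_e\frac{dz}{z-z_e},\qquad g_u(z)=-\frac1{2\pi}\sum_ev_e\log\operatorname{dist}(z,z_e),
\]
with the chordal distance. Then $dg_u=\operatorname{Im}\omega_u$. Because the points are equidistant and $\sum v_e=0$, there are local coordinates $\zeta_e$ at $z_e$ with
\begin{equation}\label{eq:tentacle}
g_u=-\tfrac1{2\pi}v_e\log|\zeta_e|+o(1).
\end{equation}

As a logarithmic form with values in $N_\CC$, the form $\omega_u$ has no zeros. This is clear if its components span all logarithmic forms, which leaves only tetrapods with coplanar slopes. For these, $v$ and $v'$ are parallel or $w=\tau w$. So some component of $\omega_u$ has poles at just two marked points. Its two zeros are the other marked points, where $\omega_u$ has non-zero residue.

On an annulus, $g_u$ vanishes along the equator. On a tripod with slopes $v,v',v''$, it vanishes at the two poles of the circle through the marked points, which we call the \emph{centres}. The directions of $\omega_u$ at the centres are $v-e^{\pm2\pi\mathrm i/3}v'$. Near each centre, $g_u$ is a diffeomorphism onto an open part of the plane of the tripod.

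Let $\ca N_u$ be the cokernel of $\omega_u\colon T(-\sum z_e)\to N_\CC\otimes\ca O$, a vector bundle of rank two. Let $Z(S)$ be the space of families $\xi=(\xi_u)$ of sections of the $\ca N_u$ whose values at the two ends of each edge $e$ agree in $N_\CC/\CC v_e$. It contains the \emph{constants}, the images of vectors in $N_\CC$. On an annulus or tripod every section is constant. Since $\ca N_u$ is globally generated of degree less than the number of marked points, $\xi$ is determined by its values on the edges. Subdividing an edge by an annulus does not change $Z(S)$.

A \emph{node} $\nu$ is a pair of unmarked points $x,x'$, on spheres $u,u'$ of the same position, such that $g_u(x)=g_{u'}(x')$ and $\omega(x),\omega(x')$ are linearly independent. It defines, up to a scalar, a linear form on $Z(S)$:
\[
r_\nu(\xi)=\det\bigl(\xi(x)-\xi(x'),\,\omega(x),\,\omega(x')\bigr).
\]
A set of disjoint nodes is \emph{rigid} if the forms $r_\nu$ are a basis of the dual of $Z(S)/N_\CC$.

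\subsection{Rigidification}
\begin{lemma}\label{lem:frame}
Given finitely many tripods with slopes in $\Nt$ and positions in $P$, there is a straight network of class in $c_0\Zt\gamma$ that contains them and has a rigid set of nodes avoiding all centres.
\end{lemma}
\begin{proof}
We use two kinds of nodes.
\begin{enumerate}
\item[(i)] For two tripods with the same position and distinct planes, pair a centre of one with a centre of the other. The four resulting forms vanish if and only if $\xi_u=\xi_{u'}$.
\item[(ii)] For an annulus of slope $v$ and a tripod with the same position whose plane $\Pi$ contains $v$, pair a point of the equator with a centre. The form vanishes if and only if $\xi_u-\xi_{u'}\in\Pi_\CC$.
\end{enumerate}
Each of these nodes moves in a family in which the common value of $g$ runs along a line. So it suffices to find a network on which the vanishing of all forms of kinds (i) and (ii) forces $\xi$ to be constant. One then selects a basis among them and moves the nodes slightly.

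Call a finite union of translates of networks $K_c$ \emph{stiff} if it has this property, possibly after subdividing edges. A single $K_c$ is stiff. Indeed, let $b_0,\dots,b_3$ be linear forms defining its four planes. The edge between vertices $i$ and $j$ gives $b_i(\xi_j)=b_i(\xi_i)$, so all $\xi_j$ are equal.

The \emph{hub} at $x\in P$ consists of the four translates of $K$ that have a vertex at $x$. By (i), $\xi$ has a single value $\xi(x)$ on the hub and on every other tripod of position $x$. Suppose that there are hubs at $x$ and $y=x+a\alpha$, where $\alpha$ is a root and $a$ is infinite with $0<a<c_0p_\alpha/2$. An edge of the first hub passes through $y$, and $\alpha$ lies in two of the four planes. So (ii) gives
\begin{equation}\label{eq:parallel}
\xi(x)-\xi(y)\in\CC\alpha .
\end{equation}

Let $\ca H$ be the set of $x\in P$ such that the hubs at $0$ and $x$ lie in a common stiff union. It is a subgroup. It contains $\rho(\Ht)$ and the displacements $cp_\alpha\alpha$ of the $K_c$. We claim that $\ca H=P$.

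Fix a root $\alpha$ with $p_\alpha\lesssim d_2$. The roots $\alpha'$ with $p_\alpha\lesssim p_{\alpha'}$ form a system of type $A_2$ or $A_3$. Let $a$ be a small positive rational multiple of $p_\alpha$ with $a\alpha\in\ca H$. Let $\alpha'$ and $\alpha-\alpha'$ be roots of this system. Adding a hub at $a\alpha'$ and applying (\ref{eq:parallel}) twice shows that $a\alpha'\in\ca H$. Normalize $\xi$ to be zero at the vertices of the triangle $0,a\alpha,a\alpha'$, and add hubs at the midpoints of its sides. By (\ref{eq:parallel}), the values there are of the form $x\alpha$, $x'\alpha'$, $x''(\alpha-\alpha')$. Applying (\ref{eq:parallel}) to the three pairs of midpoints gives $x=x'$, $x=x''$ and $x'=-x''$. So the values vanish, and $a\alpha/2\in\ca H$. By iteration, $\ca H$ contains $\QQ p_\alpha\alpha'$ for all $\alpha'$ in the system. Hence it contains $P_{e_2}$, and the claim follows from (\ref{eq:P}).

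Now join each given tripod to a tripod with opposite slopes, by three edges of displacement zero, so as to get a network of class zero. Straighten it by Lemma \ref{lem:complete}, and add a stiff union having a hub at the position of each of its tripods.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $S$ be a straight real network containing a copy of $K$. After subdividing edges and adding conjugate pairs of straight networks with classes in $c_0\Zt\gamma$, it has a rigid set of nodes that is stable under $\sigma$.
\end{proposition}
\begin{proof}
Subdivide each edge into three equal parts. Extend $\sigma$ antilinearly to $N_\CC$; it then acts antilinearly on $Z(S)$. Suppose that we have added networks and a $\sigma$-stable set of nodes with independent forms, whose common kernel restricts isomorphically onto a subspace $Z'\subset Z(S)$. If $Z'\neq N_\CC$, we show how to lower its dimension by one.

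Choose a non-constant $\sigma$-fixed $\xi\in Z'$. Let $u_1,u_2,u_3$ be among the new annuli, with slopes $v_1,v_2,v_3$, where $v_1,v_2$ are independent. For general $w_1,w_2,w_3\in N_\CC$, define $a\in N_\CC$ by
\[
\det(a-\xi_{u_i},v_i,w_i)=0\qquad(i=1,2,3).
\]
We claim that $a\neq\sigma a$ for some choice of $u_3$ and the $w_i$. If not, the rational function $a$ of the $w_i$ takes values in a totally real subspace, so it is constant. Then $a\equiv\xi_{u_i}\bmod v_i$ for $i=1,2,3$. The first two congruences determine $a$, and $u_3$ is arbitrary. So $\xi=a$ on all edges, a contradiction.

Since $a\neq\sigma a$, there is $w_4$ with $\det(a-\sigma a,w_4,\sigma w_4)\neq0$. These conditions are open, so we may take each $w_i$ of the form $v-e^{2\pi\mathrm i/3}v'$ with $v,v'\in\Nt$ independent. Thus $w_i$ is the direction of $\omega$ at a centre $x_i$ of a tripod. Place these four tripods at the positions of $u_1,u_2,u_3$ and at $0$. Let $S'$ be a network containing them as in Lemma \ref{lem:frame}.

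Add $S'$ and $\sigma S'$ with their nodes. For $i\leq3$, add a node joining $x_i$ to a general point of the equator of $u_i$, together with its conjugate. Finally, add the node $\{x_4,\sigma x_4\}$. The first six of these seven forms express the constants on $S'$ and $\sigma S'$ in terms of an element of $Z'$. The seventh then becomes a form on $Z'$ that does not vanish at $\xi$. So the forms remain independent, and the dimension drops by one.
\end{proof}

\subsection{Smoothing}
\begin{proof}[Proof of Theorem \ref{thm:real}]
By Propositions \ref{prop:straight} and \ref{prop:rigid}, we may assume that $S$ is straight and has a $\sigma$-stable rigid set of nodes. We construct a curve of class $n^2F_\ast[S]$ with the same real class.

\emph{Step 1: The period map.} Remove the annuli without nodes, merging the adjacent edges. Glue the spheres along edges and nodes. This gives a real stable curve $D_0$, which is connected by rigidity. Let $g$ be its genus. Let $S^\natural$ be obtained from $S$ by identifying the two points of each node. After an equivariant homotopy, $F$ descends to $S^\natural$, in such a way that identified points of the covering have the same placement. For a node $\{x_4,\sigma x_4\}$ we arrange this by sending $x_4$ to the origin.

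Let $\epsilon_e\in\rH^1(S^\natural,\ZZ)$ count the crossings of the edge $e$, and put $L(u)=\sum_eu_e\,\epsilon_e\otimes v_e$. By the definition of a placement,
\begin{equation}\label{eq:trop}
\rho\circ f=L(\ell).
\end{equation}
Let $\mathbb A$ be the set of homomorphisms $\Pi\colon\rH_1(S^\natural,\ZZ)\to N_\CC$ that agree with $f$ on the pieces and satisfy the Riemann relation $\sum_k\Pi(a_k)\wedge\Pi(b_k)=0$. Here $(a_k,b_k)$ is a symplectic basis of $\rH_1(S,\ZZ)$ with the $a_k$ in the span of the circles. The $f(a_k)$ span $N_\CC$, so $\mathbb A$ is an affine space of dimension $3g-3$. It has the real structure $\Pi\mapsto\sigma\Pi\sigma$.

The versal deformation of $D_0$ also has dimension $3g-3$ and a real structure. Choose equivariant coordinates $(q,z)$ on it, where $q_e$ agrees to first order with the parameter of the neck $\zeta_e\zeta_{\bar e}=q_e$ at the edge $e$. We choose the phases of the $\zeta_e$ so that positive $q_e$ reproduce $(S,\sigma)$. On nearby curves there is a unique form $\omega$ extending the $\omega_u$ with the same integrals over the vanishing cycles. Its periods are $L(\log q/2\pi\mathrm i)+h(q,z)$, where $h$ is holomorphic with values in $\mathbb A$; see \cite[Chapter III]{Fay}. By (\ref{eq:tentacle}) and the condition $g_u(x)=g_{u'}(x')$ at the nodes, $h(0)$ has values in $N_\RR$. Define
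\[
\Phi_0(u,z)=L(u)+h(0,z)\in\mathbb A .
\]

\emph{Step 2: $\Phi_0$ is a local isomorphism at the origin.} Take a tangent vector in the kernel of $d\Phi_0$. It consists of variations $\dot u_e$, motions $\dot z$ of the special points (three of which we fix on each sphere), and variations $\dot q_\nu$ of the smoothing parameters of the nodes. Choose primitives of $\omega$ on the spheres. Periods are sums of jumps of these primitives across necks, so we can choose the constants of integration such that all jumps are stationary. Let $\eta_u$ be the variation of the primitive on the sphere $u$. It is a meromorphic function with values in $N_\CC$.

In a neck $\zeta\zeta'=q$, a primitive is the sum of $\frac v{2\pi\mathrm i}\log\zeta$, a holomorphic function of $\zeta$ and a holomorphic function of $\zeta'$, with $v=0$ at a node. Differentiating gives the following.
\begin{itemize}
\item At an edge $e$, the function $\eta+\dot z\,\omega/dz$ is regular, and its values at the two ends agree modulo $v_e$.
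\item At a node $\nu=\{x,x'\}$, the function $\eta$ has at most simple poles, with residues $\dot q_\nu\,\omega(x')$ at $x$ and $\dot q_\nu\,\omega(x)$ at $x'$. If $\dot q_\nu=0$, then $\eta+\dot z\,\omega/dz$ has the same value at $x$ and $x'$.
\end{itemize}
For $\xi\in Z(S)$, apply the residue theorem to the forms $\det(\xi_u,\eta_u,\omega_u)$. The residues at the two ends of an edge cancel. Those at a node add up to $-\dot q_\nu\,r_\nu(\xi)$. Hence $\sum\dot q_\nu r_\nu=0$, and all $\dot q_\nu$ vanish by rigidity.

Now $\eta$ defines an element of $Z(S)$ killed by all $r_\nu$, hence a constant $a$. Since $\omega_u$ has no zeros, $\eta_u=a+\omega_u(V_u)$ for a holomorphic vector field $V_u$. The two properties above give $V_u=-\dot z$ at every special point; at a node we use that $\omega(x),\omega(x')$ are independent. So $V_u$ has three zeros. Therefore $V_u=0$ and $\dot z=0$, and then $\dot u=0$ because the jumps are stationary.

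\emph{Step 3: Solving the period equation.} Put $q_e=\exp(2\pi\mathrm i(u_e+\mathrm i\ell_e))$. The periods of $\omega$ are $\mathrm iL(\ell)+\Phi(u,z)$, where $\Phi(u,z)=L(u)+h(q,z)$. As the $\ell_e$ are infinite, $\Phi$ is infinitely close to $\Phi_0$. By Step 2, it maps a neighbourhood of the origin isomorphically onto a ball of non-infinitesimal radius around $h(0)$. It is equivariant, so real points of this ball come from real curves.

The class of $S$ is a multiple of $\gamma$, so $\Psi\circ f$ satisfies the Riemann relation. By (\ref{eq:trop}), $y=\Psi\circ f-\mathrm iL(\ell)$ is a real point of $\mathbb A$ with values in $N\otimes\hR$. It is finite because $X$ is. Thus $y-h(0)$ is a finite element of $U\otimes\hR$, where $U$ is the space of equivariant homomorphisms $\varphi\colon\rH_1(S^\natural,\ZZ)\to N_\QQ$ that vanish on the pieces and satisfy $\sum f(a_k)\wedge\varphi(b_k)=0$. The $\varphi\in U$ with values in $2\Nt$ are dense in $U_\RR$. Choose one such that $y+\varphi$ lies in the ball.

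We obtain a real curve $D$ of genus $g$, possibly nodal, with a real form $\omega$ whose periods are $\Psi\circ(f+\varphi)$. Choose $x\in S^\sigma$. Integrating $n\omega$ from the corresponding real point of $D$, and translating into the component of $nF(x)$, gives a morphism $D\to A$. Its class is $n^2F_\ast[S]$ because $\varphi\in U$. Its real class is determined by the periods modulo $2$: the class of an oval is its period, and its component is given by the period of $c-\sigma c$ for a path $c$ from the base point to the oval. Ovals arising from the nodes $\{x_4,\sigma x_4\}$ have period zero. So the real class is that of $S$.
\end{proof}

\section{Integral Hodge classes modulo torsion}\label{sec:modtors}

\subsection{Real subtori}
\begin{lemma}\label{lem:torus}
Let $A$ be totally degenerate. Let $M\subset H$ be a saturated sublattice spanned over $\QQ$ by non-zero vectors $u\in H^+$ and $a\in H^-$ with $|u||a|\lesssim1$. Let $y\in H_\QQ$ satisfy $\rho(y)\in P$ and $\sigma y-y\in H+M_\QQ$. Then the torus $y+M_\RR/M$, with either orientation, underlies a real network.
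\end{lemma}
\begin{proof}
The shorter of $u$ and $a$ lies in $N$. Let $v$ be a primitive vector on its line, and complete it to a basis $v,h$ of $M$. Then $|v||h|\lesssim1$. Cut the torus equivariantly into annuli whose cores are the circles of direction $v$ through $y$ and $\sigma y$. Place each lifted annulus at the image under $\rho$ of a rational point of its core. The displacements lie in $P\cap\QQ\rho(h)$, which is contained in $P_v$ by (\ref{eq:P}).
\end{proof}

\subsection{The minimal class}
\begin{proposition}\label{prop:min}
Let $(A,\theta)$ be principally polarized. If $A$ has type $(0,1)$, assume that $e\notin(1+\sigma)e^\perp$, where $\Ntop=\ZZ e$. Then an odd multiple of $\gamma_\theta$ is the class of an effective one-cycle.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:stretch} we may assume that $A$ is totally degenerate. By Theorem \ref{thm:real} it suffices to find a real network of class $\gamma_\theta$ that has a real point.

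\emph{Step 1: Splitting the lattice.} Refine the scale filtration to a self-dual $\sigma$-stable full flag, and apply Lemma \ref{lem:normal}. By self-duality, the set of blocks is stable under $i\mapsto7-i$. The orbits of indices under this involution and the involution defined by the blocks have size $2$ or $4$. So for some $i$ the lattice $H_E=\ZZ h_i\oplus\ZZ h_{7-i}$ is a block or a sum of two lines. In type $(0,1)$, the hypothesis says that $h_1=\pm e$ does not form a block with any of $h_2,\dots,h_5$, and we take $i=1$.

The lattice $H_E$ is unimodular, so $H=H_E\oplus H_B$ with $H_B=H_E^\perp$. Accordingly $\gamma_\theta=\gamma_E+\gamma_B$. Lemma \ref{lem:torus} with $y=0$ gives a real network of class $\gamma_E$ with a real point. If $H_B$ splits in the same way, we are done. Otherwise, renumber the induced basis of $H_B\cong H/H_E$ as $h_1,\dots,h_4$. Its blocks are $\{1,2\},\{3,4\}$ or $\{1,3\},\{2,4\}$. In the first case $N_B=N\cap H_B$ is a block, and in the second $\sigma$ acts on $N_B$ by a scalar. In both cases $N_B$ has generators $v_1,v_2,v_3$ with sum zero such that $v_3=h_1$ and $\{\pm v_1,\pm v_2,\pm v_3\}$ is $\sigma$-stable.

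\emph{Step 2: A surface of genus two.} Choose a $\sigma$-stable real Lagrangian complement to $N_B$. It defines auxiliary structures of principally polarized abelian surface over $\RR$ on $H_{B,\RR}/H_B$, for which the period matrix has imaginary part $k\sum v_j\otimes v_j$. The theta divisor $D$ can be chosen real. For large $k$ it is a smooth curve of genus two, close to the union of two rational curves meeting in three points, and the vanishing cycles have classes $\pm v_j$ \cite{Nam}. These are its short geodesics, so $\sigma$ permutes them. They cut $D$ into two tripods, and $D$ has class $\gamma_B$.

\emph{Step 3: The placement.} There is a placement $x$ with values in $\rho(H_B)$ and displacements $0,\rho(b),\rho(b')$, where $b$ runs through the first two edges and $b'$ through the first and third. Since $b\perp v_3$, we have $|b||v_2|\lesssim1$. Also $|b'||v_3|\lesssim1$. By (\ref{eq:P}) we obtain a network. The conjugate placement $x'=\tau x\sigma$ also defines a network, and $(x+x')/2$ is equivariant. It has the required properties if $P$ is divisible or if $H_B\subset e_3^\perp$.

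In the remaining case $A$ has type $(1,0)$, so $\tau e_3=e_3$, and $v_3\in\QQ e_3$. The displacements of the first edge lie in $P_{e_2}$, so $x'-x$ is constant modulo $P_{e_2}$. Subtracting a suitable multiple of $e_3$ from $(x+x')/2$ gives an equivariant placement congruent to $x$ modulo $P_{e_2}$. This makes $D$ a real network.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}(1)]
The class $2\gamma_\theta=\theta^2$ is algebraic, so $\gamma_\theta$ is algebraic in Proposition \ref{prop:min}. Now apply Lemmas \ref{lem:fourier} and \ref{lem:type}.

For the last sentence of Theorem \ref{thm:B}(1), suppose that $e=x+\sigma x$ with $\theta(x,e)=0$. Choose $\lambda$ with $\theta(e,\lambda)=1$. Then $\theta(x,\lambda-\sigma\lambda)=1$, so $e$ and $\lambda+\sigma\lambda$ are independent modulo $2$. The rank of $1+\sigma$ modulo $2$ is $3-r$, so $r\leq1$.
\end{proof}

\section{Torsion cohomology classes}\label{sec:tors}

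For $a\in H^-$, write $\{a\}=[0]+[a/2]\in\FF_2[\pi_0]$.

\begin{proof}[Proof of Theorem \ref{thm:C}(1) and (2)]
By Theorem \ref{thm:A} and Lemma \ref{lem:dim}, it suffices to show that the real classes of the cycles of class zero span a space of dimension at least $\dim T(A)$ in case (1), and at least $\dim T(A)-1$ in case (2). By Lemma \ref{lem:stretch} we may assume that $A$ is totally degenerate.

The real class of a real network of class zero with a real point lies in this span. Indeed, Theorem \ref{thm:real} gives a cycle with this real class and with class $2n^2c\gamma$, where we may assume that $n^2c\gamma$ is integral. By \cite{Gra}, $n^2c\gamma$ is the class of a cycle on $A_C$. Subtract its norm, which has real class zero.

Apply Lemma \ref{lem:normal} to a refinement of the scale filtration. The primitive eigenvectors in the summands are $u_1,u_2,u_3\in H^+$ and $a_1,a_2,a_3\in H^-$. Order them so that $|u_1|\lesssim|u_2|\lesssim|u_3|$ and $|a_3|\lesssim|a_2|\lesssim|a_1|$. By self-duality $|u_i||a_i|\asymp1$, so $|u_k||a_j|\lesssim1$ for $k\leq j$. Consider the following real classes, indexed by $k$ and an unordered pair $\{i,j\}$:
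\begin{itemize}
\item $\{a_i\}\{a_j\}\otimes u_k$, if $u_k$, $a_i$, $a_j$ all generate lines of the decomposition;
\item $\{a_j\}\otimes u_k$, if $u_k$ and $a_i$ lie in one block and $a_j$ generates a line.
\end{itemize}
They generate an $\FF_2[\pi_0]$-module of dimension $0,2,5,12$ for $r=0,1,2,3$.

Suppose that $|u_k||a_i|\lesssim1$ or $|u_k||a_j|\lesssim1$. We represent the class by a torus $M_\RR/M$ together with its translate by some $y\in H^-_\QQ$, taken with the opposite orientation.
\begin{itemize}
\item In the first case we may assume that $|u_k||a_j|\lesssim1$. Take $M=\ZZ u_k\oplus\ZZ a_j$ and $y=a_i/2$.
\item In the second case, if $|u_k||a_i|\lesssim1$, let $M$ be the block and take $y=a_j/2$.
\item Otherwise, take $M=\ZZ u_k\oplus\ZZ a_j$ and $y=a_i/4$. Then $\sigma y-y\equiv u_k/2\bmod H$, so the translate is $\sigma$-stable and has no real points.
\end{itemize}
We have $\rho(y)\in P$. This is clear if $P$ is divisible. If not, the type is $(1,0)$, so $e_3\in H_\QQ^-$ and $y\perp e_3$, and we use (\ref{eq:P}). So Lemma \ref{lem:torus} applies, and the class lies in our span. So do its translates by $\pi_0$.

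This covers every index except $(3;\{1,2\})$. It covers that one too if $|u_2|\asymp|u_3|$, which holds when $s\geq2$ or $t=3$. This proves (1). Finally, the product of the exceptional generator with any $\{a\}$ lies in the submodule generated by the other generators. That submodule therefore has codimension at most one, which proves (2).
\end{proof}

\section{Non-algebraic classes}\label{sec:neg}

Now let $R$ be any real closed field, and let $\ca O\subset R$ be a convex subring with residue field $\kappa$. Let $\ca G$ be the reduction of $A$ and let $B$ be its abelian part.

Let $f\colon D\to A$ be a morphism from a smooth projective geometrically connected curve. The curve $D$ has a semi-stable model $\ca D$ over $\ca O$: mark conjugate pairs of points, and descend the stable model from $\ca O[\sqrt{-1}]$. The homomorphism $J(D)\to A$ and its dual extend to the semi-abelian models \cite[I.2.7]{FC}. Let $D_j$ be the normalizations of the geometric components of $\ca D_\kappa$. We obtain homomorphisms $f_j\colon J(D_j)\to B_{\bar\kappa}$, with duals $f_j^\ast$. For a line bundle $L$ on a variety over a real closed field, $w_1(L)$ denotes the first Stiefel--Whitney class of its real locus.

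\subsection{The minimal class}
\begin{lemma}\label{lem:w1}
Let $(B,\theta)$ be a principally polarized abelian surface over $\kappa$ with $B(\kappa)$ disconnected. If the class of $L\in\Pic(B)$ is an odd multiple of $\theta$, then $w_1(L)$ vanishes on fewer than half of the components of $B(\kappa)$.
\end{lemma}
\begin{proof}
We may assume that $\kappa=\RR$. The restrictions of $w_1(L)$ to two components differ, after translation by a point $b$, by $w_1(\varphi_L(b))$. The map $\varphi_L$ is bijective on components, and $w_1$ separates the components of $\wh B(\RR)$. So $w_1(L)$ vanishes on at most one component. This settles the case of four components.

If there are two components, the symmetric form $\theta(x,y+\sigma y)$ has rank one modulo $2$. So $\theta(x,\sigma x)$ is odd for some $x\in\rH_1(B(\CC),\ZZ)$. Then $L$ has odd degree on every real translate of the topological torus spanned by $x$ and $\sigma x$. Hence $w_1(L)$ is non-zero on every component.
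\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
A curve in $A_C$ defines a symmetric endomorphism $f_\ast f^\ast$ of $A_C$. This depends only on the class of the curve, additively, and $\gamma_\theta$ corresponds to the identity. The induced symmetric endomorphism of $B$ is an integer $m$, since $B$ has Picard rank one. It suffices to show that $m$ is even for every curve defined over $R$.

This is clear for norms, so let $f\colon D\to A$ be as above. Then $m=\sum m_j$, where $m_j=f_jf_j^\ast$. Conjugate components contribute equally. Let $D_j$ be defined over $\kappa$, and suppose that $m_j$ is odd. The curve $D_j$ maps to a torsor $B'$ under $B$, and its image cycle is a divisor of class $m_j\theta$. Thus $\Pic^{m_j\theta}(B')$ has a $\kappa$-point, and so does $\Pic^{m_j\theta}(B)$ by Section \ref{sub:gen}. These two torsors differ by $\pm m_j\varphi_\theta([B'])$. Since $\rH^1(\kappa,B)$ is killed by $2$, the torsor $B'$ is trivial. Let $L$ be the line bundle on $B$ attached to the divisor.

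The image of $\ca G(\kappa)$ is an open subgroup of index two in $B(\kappa)$. If $D_j(\kappa)=\emptyset$, then $w_1(L)=0$. Otherwise choose $x_0\in D_j(\kappa)$ away from the nodes of $\ca D_\kappa$, and use it to trivialize $B'$. Away from the nodes, the map $x\mapsto[x-x_0]\in\Pic^0(\ca D_\kappa)$ lifts $D_j\to B$ to $\ca G$. So $w_1(L)$ vanishes outside the image of $\ca G(\kappa)$. Both cases contradict Lemma \ref{lem:w1}.

It remains to give examples. Let $X_0$ be the genus two curve $y^2=p(x)$, where $p\in\QQ[x]$ is a sextic with Galois group $\mathfrak S_6$ and with four or six real roots. It has two or three ovals, and its Jacobian has geometric endomorphism ring $\ZZ$ \cite{Zar}. Identify two real algebraic points $x,x'$ lying on different ovals. Smooth the resulting node over the henselization of $\RR_{\mathrm{alg}}[z]$ at $z=0$, and embed this ring in $R$ by sending $z$ to a positive infinitesimal. We get a curve $X$ of genus three over $R$, with one or two ovals.

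Let $A$ be the quadratic twist of $J(X)$ by $C/R$. Then $A(R)$ has one or two components, and the reduction $\ca G$ of $A$ at the ring of finite elements is an extension of the twist of $J(X_0)$ by $\mathbb U$. The lattice $\rH_1(\ca G)$ is $\rH_1(X_0(\CC)\setminus\{x,x'\},\ZZ)$ with the involution $-\sigma$, and $\rH_1(\mathbb U)$ is generated by a small loop $e$ around $x$. Pushing the oval through $x$ off this point gives a class $o$ with $o-\sigma o=\pm e$. So $\ca G(\kappa)\to B(\kappa)$ is not surjective, by the proof of Lemma \ref{lem:type}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
Let $k\geq4$. If the least odd $m$ that works for an individual threefold were unbounded, a sequence along which it tends to infinity would define a threefold over $\hR$ contradicting Proposition \ref{prop:min}. So it is bounded, and a common odd multiple works for all threefolds. If some $m$ worked for $k\leq2$, it would work over every real closed field by Section \ref{sub:gen}. This contradicts Theorem \ref{thm:B}(2).
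\end{proof}

\subsection{Torsion classes}
\begin{proof}[Proof of Theorem \ref{thm:C}(3)]
The type satisfies $s\leq1$, $t\leq2$ and $(s,t)\neq(0,0)$. Let $\ca O$ be as in the definition of the type. Since $r=3$, the $2$-adic Tate module of $\wh A$ splits as $W=W^+\oplus W^-$. Each $\eta\in\wh A[2]$ defines a double cover of $A$, hence a sign character $\chi_\eta\colon A(R)\to\ZZ/2$. The maps $\eta\mapsto\chi_\eta$ and $\xi\mapsto w_1(\xi)$ identify $W^+/2$ with the dual of $\pi_0$, and $W^-/2$ with the dual of $H^+/2$. For $\xi\in W^-/2$ and $\eta,\eta'\in W^+/2$, define a linear form on real classes by
\[
o_{\xi,\eta,\eta'}([x]\otimes u)=\chi_\eta(x)\,\chi_{\eta'}(x)\,w_1(\xi)(u).
\]
By Section \ref{sec:tors}, applied to one totally degenerate threefold of type $(3,0)$ with $r=3$, every $\{a\}\{a'\}\otimes u$ is the real class of an element of $T(A)$. This is a topological statement, so it holds for our $A$. It therefore suffices to find a sum of forms $o$ that vanishes on all curves, but not on all classes $\{a\}\{a'\}\otimes u$.

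Let $W_{\mathrm{tor}}\subset W_{\mathrm{fin}}\subset W$ be the Tate modules of the toric part of the reduction of $\wh A$ and of the whole reduction. They are saturated and $\sigma$-stable. The ranks of $W_{\mathrm{tor}}^-,W_{\mathrm{tor}}^+,W_{\mathrm{fin}}^-,W_{\mathrm{fin}}^+$ are $s,t,3-t,3-s$. We only use $\xi,\eta,\eta'$ in $W_{\mathrm{fin}}/2$.

Let $f\colon D\to A$ be as above. The line bundle $f^\ast\xi$ extends to $\ca D$, where we represent it by a horizontal divisor $\Delta$ in the smooth locus. The value of $o_{\xi,\eta,\eta'}$ on $D$ is $\sum\chi_\eta(x)\chi_{\eta'}(x)$, summed over the $R$-points of $\Delta$ with multiplicity. The two double covers extend to \'etale covers of $\ca D$, so these signs are preserved by specialization. A conjugate pair of points specializes to a conjugate pair or to a double point. Hence the value is $\sum_jo_j$, where $j$ runs over the components defined over $\kappa$, and $o_j$ is the same sum for the divisor $\Delta|_{D_j}$. This divisor has degree zero and class $f_j^\ast\xi$. Elements of $W_{\mathrm{tor}}$ become geometrically trivial on $D_j$. There are three cases.

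\emph{Case $s=1$.} Take $\xi\neq0$ toric and $\eta,\eta'$ independent. Then $\Delta|_{D_j}$ is principal, so it has even degree on each oval. Hence $o_j=0$.

\emph{Case $(s,t)=(0,2)$.} Take $\xi\neq0$, and $\eta,\eta'$ toric and independent. Both signs are constant on $D_j(\kappa)$, so $o_j=0$. In this case and the previous one, $o_{\xi,\eta,\eta'}$ is non-zero on some class $\{a\}\{a'\}\otimes u$.

\emph{Case $(s,t)=(0,1)$.} Take $\eta\neq0$ toric. Then $o_j$ is a constant independent of $\xi,\eta'$, multiplied by the sign of $f_j^\ast\eta'$ at the point $f_j^\ast\xi\in J(D_j)(\kappa)$. This sign is the Weil pairing of $f_j^\ast\eta'$ with $\sigma y-y$, where $2y=f_j^\ast\xi$. Since $\xi$ lifts to $W^-$, we may take $\sigma y=-y$. So the sign is the Weil pairing of $\eta'$ with $f_jf_j^\ast\xi$.

As a bilinear form in $(\xi,\eta')\in(W_{\mathrm{fin}}^-/2)\times((W_{\mathrm{fin}}/W_{\mathrm{tor}})^+/2)$, this depends additively on $f_jf_j^\ast\in\NS(\wh B_{\bar\kappa})^G$. The latter group has rank at most three: over $\RR$, it lies in an eigenspace of dimension four of $\rH^2$ which also contains the imaginary part of a holomorphic two-form. The space of bilinear forms has dimension four. So there is a non-zero tensor $\sum\xi_k\otimes\eta'_k$, independent of $D$, such that $\sum_ko_{\xi_k,\eta,\eta'_k}$ vanishes on all curves. This form is non-zero on $\{a\}\{a'\}\otimes u$ for $\chi_\eta(a/2)=1$ and suitable $u$ and $a'$ with $\chi_\eta(a'/2)=0$.
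\end{proof}

\end{document}
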